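\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand\pone{\mathbb{P}^1}
\newcommand\SU{\operatorname{SU}}
\newcommand\GL{\operatorname{GL}}
\newcommand\Gr{\operatorname{Gr}}
\newcommand\Fl{\operatorname{Fl}}
\newcommand\Flag{\operatorname{Flag}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\codim{\operatorname{codim}}
\newcommand\Sh{\operatorname{Sh}}
\newcommand\shom{\mathcal{H}om}
\newcommand\send{\mathcal{E}nd}
\newcommand\mo{\mathcal{O}}
\newcommand\mh{\mathcal{H}}
\newcommand\mi{\mathcal{I}}
\newcommand\mj{\mathcal{J}}
\newcommand\mk{\mathcal{K}}
\newcommand\ml{\mathcal{L}}
\newcommand\mn{\mathcal{N}}
\newcommand\muu{\mathbb{U}}
\newcommand\td{\tilde d}
\newcommand\tr{\tilde r}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
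\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A short proof of the quantum Horn theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
The purpose of this paper is to give a short proof of Belkale's quantum generalization of the Horn conjecture \cite{quantum}. We prove the theorem in its general form, which allows any number of marked points, arbitrary degrees, intersections of positive dimension, and a base field of any characteristic.

We begin with the form of the theorem that concerns unitary matrices. For this the base field is $\mathbb C$.

\subsection{Gromov--Witten numbers and products of unitary matrices}
Write $[n]=\{1,\dots,n\}$, and fix a set $P=\{p_1,\dots,p_s\}$ of distinct points of $\pone$. Let $0<r<n$, let $I=\{i_1<\dots<i_r\}\subset[n]$, and let $E_\bullet$ be a complete flag in an $n$-dimensional space. The Schubert cell $\Omega^o_I(E_\bullet)\subset\Gr(r,n)$ consists of the subspaces $V$ with $\dim(V\cap E_j)=\#(I\cap[j])$ for all $j$. Its closure $\Omega_I(E_\bullet)$ has class $\omega_I$, and
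$$\codim\omega_I=\sum_{a=1}^r(n-r+a-i_a).$$
The Gromov--Witten number $\langle\omega_{I^1},\dots,\omega_{I^s}\rangle_d$ counts the maps $f:\pone\to\Gr(r,n)$ of degree $d$ with $f(p_j)\in\Omega_{I^j}(E^j_\bullet)$ for all $j$, the flags being general. An infinite count is replaced by zero.

We label a conjugacy class of $\SU(r)$ by the unique sequence $\delta_1\geq\dots\geq\delta_r\geq\delta_1-1$ of sum zero for which the eigenvalues are $\exp(2\pi i\delta_a)$. The following earlier theorem is due to Agnihotri--Woodward \cite{AW} and Belkale \cite{local}. We use it only in Section~\ref{application}, to translate inequalities into matrices.

\begin{theorem}\label{old}
Conjugacy classes $\delta^1,\dots,\delta^s$ of $\SU(r)$ have representatives with product $1$ if and only if
$$\sum_{j=1}^s\sum_{a\in K^j}\delta^j_a\leq\td$$
whenever $0<\tr<r$, $\td\geq0$, and $K^1,\dots,K^s\subset[r]$ are subsets of cardinality $\tr$ with $\langle\omega_{K^1},\dots,\omega_{K^s}\rangle_{\td}\neq0$.
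\end{theorem}

\subsection{The main results}
For $I\subset[n]$ of cardinality $r$, put $l_a=(n-r+a-i_a)/(n-r)$. Subtracting the mean of the $l_a$ from each of them gives a conjugacy class $\beta(I)$ of $\SU(r)$. Multiplication by the scalar $\zeta_r=\exp(2\pi i/r)$ acts on conjugacy classes by
$$\zeta_r\delta=(\delta_2+\tfrac1r,\dots,\delta_r+\tfrac1r,\delta_1-1+\tfrac1r).$$

\begin{theorem}[Belkale]\label{unitary}
Let $0<r<n$ and $d\geq0$. Suppose that $I^1,\dots,I^s\subset[n]$ have cardinality $r$ and that $\sum_j\codim\omega_{I^j}=r(n-r)+dn$. Then the following conditions are equivalent.
\begin{enumerate}
\item $\langle\omega_{I^1},\dots,\omega_{I^s}\rangle_d\neq0$.
\item The classes $\zeta_r^d\beta(I^1),\beta(I^2),\dots,\beta(I^s)$ have representatives in $\SU(r)$ with product $1$.
\item These classes are the local monodromies at $p_1,\dots,p_s$ of an $\SU(r)$-local system on $\pone-P$.
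\end{enumerate}
\end{theorem}

Theorems~\ref{old} and~\ref{unitary} together describe the multiplicative eigenvalue problem recursively. For sums of Hermitian matrices such a recursion was conjectured by Horn, and established by the work of Klyachko \cite{Kly} and Knutson--Tao \cite{KT}.

As in \cite{quantum}, Theorem~\ref{unitary} is a consequence of a criterion for the existence of subbundles with prescribed Schubert positions (Theorem~\ref{main}). Our proof of that criterion also yields generic transversality in every characteristic.

\subsection{Outline of the method}
The obstructions to deforming a subbundle $V\subset W$ with given Schubert positions lie in a group $H^1(V,Q)$, where $Q=W/V$. This is the first cohomology of a sheaf of filtered maps from $V$ to $Q$. The difficult point is to show that if this group is nonzero for generic $V$ and $Q$, then some subbundle of $V$ violates a Horn inequality.

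We work over the function field $k$ of the space of flags, and use one property of the generic pair $(V,Q)$: each of its first order deformations comes from a derivation of $k$. Let $S\subset V$ be the common kernel of \emph{all} filtered maps $V\to Q$. Differentiating these maps shows that
$$H^1(S,Q)=H^1(V,Q),\quad\text{and $(S,Q)$ has the same property as $(V,Q)$.}$$
So the step can be repeated until no maps are left. The last subbundle has Euler characteristic $-h^1(V,Q)$, and this is the violated inequality. The whole of this argument is in Section~\ref{core}.

\subsection{Conventions}
Except in Section~\ref{application}, the base field $\kappa$ is algebraically closed and of any characteristic. Bundles live on $\pone$, and $V_p$ is the fiber of $V$ at $p$. A $(d,r)$-bundle has degree $-d$ and rank $r$. We put $\Fl(V)=\prod_{p\in P}\Flag(V_p)$, the product of the varieties of complete flags. The notation for Schubert states is that of \cite{quantum}.

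We shall often use the following fact.
\begin{enumerate}
\item[$(*)$] A map of coherent sheaves on $\pone$ that is surjective at the generic point is surjective on $H^1$.
\end{enumerate}
Indeed, its cokernel has no $H^1$ and its kernel has no $H^2$.

\section{Formulation of the general theorem}
\subsection{Evenly split bundles}
A bundle $W=\bigoplus\mo(a_i)$ is \emph{evenly split} (ES) if any two of the $a_i$ differ by at most $1$. Equivalently, $H^1(\send W)=0$. Up to isomorphism there is one ES bundle of each rank and degree. Let $\Gr(d,r,W)$ be the open subscheme of the Quot scheme that parametrizes $(d,r)$-subbundles of $W$. Put
$$\chi(d,r,b,m)=rm+dm-br.$$
This is $\chi(\shom(V,Q))$ for any $(d,r)$-bundle $V$ and $(b,m)$-bundle $Q$.

\begin{proposition}\label{ES}
Let $W$ be an ES $(D,n)$-bundle, $0<r<n$, and $G=\Gr(d,r,W)$.
\begin{enumerate}
\item $G$ is smooth, with tangent space $\Hom(V,W/V)$ at $V$. Each of its components has dimension $\chi(d,r,D-d,n-r)$.
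\item On a dense open subset $G^o\subseteq G$, both $V$ and $W/V$ are ES.
\item $G$ is nonempty if $H^1(\shom(V,Q))=0$ for some $(d,r)$-bundle $V$ and some $(D-d,n-r)$-bundle $Q$.
\end{enumerate}
\end{proposition}
This is proved in Section~\ref{families}.

\subsection{Schubert states}\label{states}
A \emph{Schubert state} $\mi=(d,r,D,n,I)$ consists of integers $d,D$ and $0<r<n$, together with a subset $I^p=\{i^p_1<\dots<i^p_r\}\subset[n]$ for each $p\in P$. Let $W$ be an ES $(D,n)$-bundle and $E\in\Fl(W)$. The conditions $V_p\in\Omega^o_{I^p}(E^p_\bullet)$, for $p\in P$, define a subscheme
$$\Omega^o(\mi,W,E)\subseteq\Gr(d,r,W).$$
Its expected dimension is
$$\dim\mi=\chi(d,r,D-d,n-r)-\sum_{p\in P}\codim\omega_{I^p}.$$
By Kleiman's theorem \cite{Kleiman}, for general $E$ it is either empty or of pure dimension $\dim\mi$. In the second case $\mi$ is called \emph{non-null}. We write $\langle\mi\rangle$ for the number of its points for general $E$, or zero if that number is infinite.

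Maps $\pone\to\Gr(r,n)$ of degree $d$ are the same as $(d,r)$-subbundles of $\mo^n$. Kleiman's theorem also shows that, for general flags, the intersection defined by the Schubert cells is dense in the one defined by their closures. Hence $\langle\mi\rangle$ is the usual Gromov--Witten number when $D=0$.

\subsection{The shift operation}
Fix $p\in P$. Given $\mi$, define $\Sh_p\mi=(d',r,D-1,n,I')$ as follows. Subtract $1$ from every element of $I^p$, writing $n$ in place of $0$, and leave the other subsets alone. Put $d'=d-1$ if $1\in I^p$, and $d'=d$ otherwise.

If $1\notin I^p$, the shift adds $1/(n-r)$ to every $l_a$ at $p$. Both terms of $\dim\mi$ then increase by $r$. If $1\in I^p$, it replaces $(l_1,\dots,l_r)$ by $(l_2,\dots,l_r,l_1-1)$, and both terms decrease by $n-r$. In either case
\begin{equation}\label{numerics}
\dim\Sh_p\mi=\dim\mi,\qquad \beta(I'^p)=\zeta_r^{d-d'}\beta(I^p).
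\end{equation}
Note also that $\Sh_p^n\mi=(d-r,r,D-n,n,I)$. The next statement is proved in Section~\ref{shiftproof}.

\begin{proposition}\label{shift}
$\mi$ is non-null if and only if $\Sh_p\mi$ is non-null.
\end{proposition}

\subsection{Statement of the general theorem}
For Schubert states $\mi=(d,r,D,n,I)$ and $\mk=(\td,\tr,d,r,K)$, put
$$\chi(\mk,\mi)=\chi(\td,\tr,D-d,n-r)-\sum_{p\in P}\sum_{a\in K^p}(n-r+a-i^p_a).$$
The inequality $(\dagger^{\mi}_{\mk})$ of \cite{quantum} is $\chi(\mk,\mi)\geq0$.

\begin{theorem}[Belkale]\label{main}
Let $\mi=(d,r,D,n,I)$ be a Schubert state with $\dim\mi\geq0$, and let $\mk$ range over the Schubert states $(\td,\tr,d,r,K)$ with $0<\tr<r$. The following conditions are equivalent.
\begin{enumerate}
\item[(A)] $\mi$ is non-null.
\item[(B)] $\chi(\mk,\mi)\geq0$ whenever $\mk$ is non-null.
\item[(C)] $\chi(\mk,\mi)\geq0$ whenever $\langle\mk\rangle\neq0$.
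\item[(D)] $\chi(\mk,\mi)\geq0$ whenever $\langle\mk\rangle=1$.
\end{enumerate}
When they hold and $E$ is general, the intersection $\Omega^o(\mi,W,E)$ is transverse along a dense open subset.
\end{theorem}

The implications (B)$\Rightarrow$(C)$\Rightarrow$(D) are immediate, and (A)$\Rightarrow$(B) is proved in Section~\ref{necessity}. In Section~\ref{tangent} we introduce a condition (E) and show that it implies both (A) and transversality. The remaining implication (D)$\Rightarrow$(E) occupies Sections~\ref{technical} and~\ref{core}.

\begin{remark}
We have excluded $r=0$ and $r=n$. In those cases $\Gr(d,r,W)$, if nonempty, is a point, and (A)--(D) all hold trivially.
\end{remark}

\section{Application to unitary matrices: proof of Theorem~\ref{unitary}}\label{application}
Conditions (2) and (3) are equivalent by the standard presentation of $\pi_1(\pone-P)$.

Let $\mi=(d,r,0,n,I)$ with $I^{p_j}=I^j$. The hypothesis says that $\dim\mi=0$, so (1) says that $\mi$ is non-null. Each shift at $p_1$ lowers $d$ by $0$ or $1$, and $n$ shifts lower it by $r$. After finitely many shifts we therefore reach a state $\mj=(0,r,D,n,J)$. By \eqref{numerics}, $\dim\mj=0$, and the classes $\delta^j=\beta(J^{p_j})$ are those in (2). By Proposition~\ref{shift}, (1) holds if and only if $\mj$ is non-null.

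For $\mk=(\td,\tr,0,r,K)$ the definitions give
$$\chi(\mk,\mj)=\chi(\mk,\mj)-\frac{\tr}{r}\dim\mj=(n-r)\Big(\td-\sum_{j=1}^s\sum_{a\in K^{p_j}}\delta^j_a\Big).$$
Here $\langle\mk\rangle$ is a usual Gromov--Witten number. So condition (C) for $\mj$ is exactly the system of inequalities in Theorem~\ref{old}, and it is equivalent to (2). Theorem~\ref{main} finishes the proof. \qed

\section{Relation to work of Belkale, Schofield and others}
The frame of our proof is Belkale's. The universal family, the dimension count for (A)$\Rightarrow$(B), the tangent space criterion and the shift operation all come from \cite{geometric,quantum}. We prove what we need of them in Sections~\ref{families}--\ref{tangent} and~\ref{shiftproof}.

Most of the effort in \cite{quantum} goes into the sufficiency of the inequalities. There $V$ is filtered by the kernels of general maps $V\to Q$, $S\to V/S$, and so on. This calls for parameter spaces of maps with prescribed kernel and prescribed degeneration along $P$, for an inductive construction of open sets of flags, and for estimates of the parabolic degrees of saturated images. Condition (D) is then reached through the Harder--Narasimhan filtration. None of these is needed here.

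The idea of keeping $Q$ fixed and replacing $V$ by a kernel, without changing $H^1$, is due to Schofield \cite[\S5]{Schofield} in the setting of quivers. Sherman \cite{Sherman} adapted it to flagged vector spaces and applied it to the classical Horn conjecture; see also the exposition \cite{BVW}. Both authors take the kernel of one general map and count parameters. Crawley-Boevey \cite{CB} developed Schofield's theory for sheaves on weighted projective lines. He obtained a formula for the generic dimension of $\operatorname{Ext}^1$ in terms of subobjects of both arguments, and proposed a comparison with quantum Schubert calculus. For bundles without flags on a curve, a related result is Hirschowitz's theorem that a tensor product of general bundles is nonspecial (see \cite[Theorem 1.2]{RT}).

Proposition~\ref{step}(i) below is thus a variant of Schofield's step. The first order observation in its proof is the one behind the Petri map in Brill--Noether theory. What is new, as far as we know, is to take the common kernel of all maps and to express genericity through derivations. Genericity then passes to the kernel in a few lines (Proposition~\ref{step}(ii)), and no parameter space of maps occurs. Moreover the construction involves no choices, and this gives (D) directly.

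\section{ES bundles and universal families}\label{families}
\subsection{Proof of Proposition~\ref{ES}}
Write $W=\bigoplus\mo(a_i)$ with $a_1\geq\dots\geq a_n\geq a_1-1$.

(1) Every line summand of a subbundle $V$ has degree at most $a_1$. Hence $H^1(\shom(V,W))=0$, and $H^1(\shom(V,W/V))=0$ by $(*)$. The Quot scheme is smooth at such a point, with tangent space $\Hom(V,W/V)$ \cite[Theorem 8.2.1]{LP}.

(2) The bound on summands leaves finitely many isomorphism types for $V$. The subbundles of a given type form the image of an open subset of $\Hom(V,W)$, with fibers isomorphic to $\operatorname{Aut}V$. This image has dimension
$$\chi(\shom(V,W))-h^0(\send V)=\dim G-h^1(\send V).$$
So $V$ is ES outside a closed set of smaller dimension. The same argument for $(W/V)^*\subset W^*$ deals with the quotient.

(3) Suppose that $-d>a_1+\dots+a_r$. Then $V$ has a line summand of degree $>a_r$ and $Q$ has one of degree $<a_r$, so $H^1(\shom(V,Q))\neq0$. We may therefore assume that $c=-d-a_1-\dots-a_{r-1}$ is at most $a_r$. Now $\mo(a_r)\oplus\mo(a_{r+1})$ has a subbundle $\mo(c)$: take the first summand if $c=a_r$, and otherwise use coprime forms of degrees $a_r-c$ and $a_{r+1}-c$. Adding $\bigoplus_{i<r}\mo(a_i)$ gives a point of $G$. \qed

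\subsection{The universal family}
For a Schubert state $\mi$, with $W$ and $G$ as above, put
$$\muu=\{(V,E)\in G\times\Fl(W): V\in\Omega^o(\mi,W,E)\}.$$
The fibers of the projection $\pi:\muu\to\Fl(W)$ are the schemes $\Omega^o(\mi,W,E)$. Thus $\mi$ is non-null exactly when $\pi$ is dominant.

\begin{lemma}\label{universal}
$\muu$ is a locally trivial bundle over $G$, with smooth irreducible fibers $\muu_V$. It is smooth, and each component has dimension $\dim\Fl(W)+\dim\mi$. Taking induced flags defines a surjection $\muu_V\to\Fl(V)\times\Fl(W/V)$.
\end{lemma}
\begin{proof}
The pairs in relative position $I^p$ form one $\GL(W_p)$-orbit in $\Gr(r,W_p)\times\Flag(W_p)$, of codimension $\codim\omega_{I^p}$. This orbit is locally trivial over $\Gr(r,W_p)$. Its fiber over $V_p$ is an orbit of the connected stabilizer of $V_p$. Since $\muu\to G$ is pulled back from the product of these bundles, the first two assertions follow. The third holds because the stabilizer maps onto $\GL(V_p)\times\GL(W_p/V_p)$.
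\end{proof}

\section{Proof of (A)$\Rightarrow$(B)}\label{necessity}
Let $\mi$ and $\mk$ be non-null. Define $\ml=(\td,\tr,D,n,L)$ by $L^p=\{i^p_a:a\in K^p\}$. Substitution in the definitions gives
$$\dim\ml-\dim\mk=\chi(\mk,\mi).$$
Let $O\subset\Fl(W)$ be a dense open set over which $\Omega^o(\ml,W,E)$ has dimension at most $\dim\ml$ or is empty. Since $\pi$ is dominant and $\muu\to G$ is open, $\pi^{-1}(O)$ meets $\muu_V$ for some $V\in G^o$.

By Lemma~\ref{universal}, a general $E\in\muu_V$ lies in $O$ and induces general flags $F$ on the ES bundle $V$. So $\Omega^o(\mk,V,F)$ is nonempty of dimension $\dim\mk$. It is contained in $\Omega^o(\ml,W,E)$, whence $\dim\mk\leq\dim\ml$. \qed

\section{Filtered bundles and tangent spaces}\label{tangent}
\subsection{Filtered bundles}
Let $k$ be any field containing $\kappa$. A \emph{filtered bundle} is a bundle $V$ on $\pone_k$ together with subspaces
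$$0=V_{p,0}\subseteq V_{p,1}\subseteq\dots\subseteq V_{p,n}=V_p\qquad(p\in P),$$
where repetitions are allowed. A subbundle $S$ is filtered by the spaces $S_p\cap V_{p,j}$.

For filtered bundles $V$ and $Q$, let $\mh(V,Q)\subseteq\shom(V,Q)$ be the sheaf of maps $\phi$ with $\phi_p(V_{p,j})\subseteq Q_{p,j}$ for all $p$ and $j$. We write $H^i(V,Q)$, $h^i(V,Q)$ and $\chi(V,Q)$ for the cohomology groups of $\mh(V,Q)$, their dimensions, and its Euler characteristic.

Each fiber $S_p$ of a subbundle admits a filtered retraction $V_p\to S_p$, and this lifts to a retraction $V\to S$ near $p$. Consequently
\begin{equation}\label{restrict}
\mh(V,Q)\to\mh(S,Q)\quad\text{is surjective.}
\end{equation}

Now fix $\mi$. Let $V$ be a $(d,r)$-bundle with flags $F$, and $Q$ a $(D-d,n-r)$-bundle with flags $F'$. We filter them by
\begin{equation}\label{filtration}
V_{p,j}=F^p_a,\qquad Q_{p,j}=F'^p_{j-a},\qquad\text{where }a=\#(I^p\cap[j]).
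\end{equation}
If $V\in\Omega^o(\mi,W,E)$ and $Q=W/V$ carry the induced flags, these are just $V_p\cap E^p_j$ and the image of $E^p_j$.

Let $S\subseteq V$ be a subbundle in position $\mk$ with respect to $F$. Its filtration at $p$ jumps at the indices $i^p_a$ with $a\in K^p$. The subspace $Q_{p,i^p_a}\subseteq Q_p$ has codimension $n-r+a-i^p_a$. Counting the conditions imposed at each $p$ gives
\begin{equation}\label{euler}
\chi(S,Q)=\chi(\mk,\mi),\qquad\chi(V,Q)=\dim\mi.
\end{equation}

\subsection{The tangent space criterion}
\begin{lemma}\label{smooth}
The map $\pi$ is smooth at $(V,E)$ if and only if $H^1(V,W/V)=0$. This is also the condition for $\Omega^o(\mi,W,E)$ to be transverse at $V$.
\end{lemma}
\begin{proof}
Choose a basis of $W_p$ adapted to $E^p_\bullet$ such that the vectors indexed by $I^p$ span $V_p$. In the resulting chart $\Hom(V_p,W_p/V_p)$ of the Grassmannian, the Schubert cell is the linear space of filtered maps. So the tangent space at $V$ to the fiber of $\pi$ is $H^0(V,W/V)$. By \eqref{euler} its dimension is $\dim\mi+h^1(V,W/V)$. By Lemma~\ref{universal}, the cokernel of $d\pi$ then has dimension $h^1(V,W/V)$.
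\end{proof}

Consider the following condition on $\mi$.
\begin{enumerate}
\item[(E)] If $V$ and $Q$ are ES and carry general flags, and are filtered as in \eqref{filtration}, then $H^1(V,Q)=0$.
\end{enumerate}

\begin{proposition}\label{EA}
Condition {\rm(E)} implies {\rm(A)} and the transversality assertion of Theorem~\ref{main}.
\end{proposition}
\begin{proof}
By (E) and $(*)$, $H^1(\shom(V,Q))=0$. So $G$ is nonempty by Proposition~\ref{ES}(3). For every $V\in G^o$, Lemmas~\ref{universal} and~\ref{smooth} show that $\pi$ is smooth at the general point of $\muu_V$. The smooth locus of $\pi$ is therefore nonempty and dense in $\muu$. Since smooth maps are open, $\pi$ is dominant. The complement of the smooth locus has smaller dimension than $\muu$, so it meets a general fiber in dimension less than $\dim\mi$.
\end{proof}

\section{The key technical result}\label{technical}
Let $V$ and $Q$ be the ES bundles of condition (E). Let $k$ be the function field of $\Fl(V)\times\Fl(Q)$, with algebraic closure $\bar k$. Extend $V$ and $Q$ to $\pone_k$, give them the tautological flags, and filter them by \eqref{filtration}. We call the result the \emph{generic pair}.

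\begin{theorem}\label{key}
Let $(V,Q)$ be the generic pair and $e=h^1(V,Q)$. Then $V$ has a subbundle $S$ with $\chi(S,Q)=-e$. Moreover, $S$ can be chosen so that $S_{\bar k}$ contains every subbundle $T\subseteq V_{\bar k}$ with $\chi(T,Q_{\bar k})=-e$.
\end{theorem}

\subsection{Proof of (D)$\Rightarrow$(E)}
By semicontinuity, $e$ is also the value of $h^1$ for general flags over $\kappa$. Suppose that $e>0$, and take $S$ as in Theorem~\ref{key}. Since $\chi(S,Q)<0$ and $\chi(V,Q)=\dim\mi\geq0$, the subbundle $S$ is neither $0$ nor $V$. Its position is therefore a Schubert state $\mk$, and $\chi(\mk,\mi)=-e<0$ by \eqref{euler}.

Any subbundle of $V_{\bar k}$ in position $\mk$ has the same Euler characteristic as $S$, so it lies in $S_{\bar k}$. Having the same rank, it equals $S_{\bar k}$. Thus the geometric generic fiber of the universal family for $\mk$ is a single point. So then is its general closed fiber \cite[\S9.7]{EGA}. Hence $\langle\mk\rangle=1$, and (D) fails. \qed

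\medskip
Only Theorem~\ref{key} is now needed to complete the proof of Theorem~\ref{main}.

\section{Proof of Theorem~\ref{key}}\label{core}
\subsection{Derivations and versal pairs}
Choose a coordinate on $\pone$ with $\infty\notin P$. Put
$$U_0=\pone-\{\infty\},\qquad U_1=\pone-(P\cup\{0\}),\qquad U_{01}=U_0\cap U_1.$$
We compute $H^1$ with this affine cover. Only $U_0$ contains marked points.

A $\kappa$-derivation $\partial$ of $k$ acts on the ring $\kappa[U_i]\otimes_\kappa k$ through the second factor. A \emph{$\partial$-connection} on a filtered bundle $V$ over $U_i$ is an additive map $\nabla:V(U_i)\to V(U_i)$ such that
$$\nabla(fv)=\partial(f)v+f\nabla(v),$$
and such that the induced map on $V_p$ preserves the filtration for each $p\in P\cap U_i$. The induced map exists because $\nabla$ is $\kappa[U_i]$-linear. For the same reason $\nabla$ extends to $V(U_{01})$.

Such connections exist for every $\partial$. Indeed, differentiate the coordinates in a basis of the free module $V(U_i)$. At each marked point, the resulting map differs by a $k$-linear map from differentiation in a basis of $V_p$ adapted to the filtration. Correct it by a polynomial matrix with these prescribed values.

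\begin{definition}
Let $V,Q$ be filtered bundles over $k$, and let $\xi,\eta$ be endomorphisms of $V,Q$ over $U_{01}$. We say that $(\xi,\eta)$ is \emph{realized} if, for one derivation $\partial$, there are $\partial$-connections $\nabla_i$ on both $V$ and $Q$ over $U_i$ $(i=0,1)$ with
$$\nabla_0-\nabla_1=\xi\ \text{ on }V,\qquad\nabla_0-\nabla_1=\eta\ \text{ on }Q.$$
The pair $(V,Q)$ is \emph{versal} if every $(\xi,\eta)$ is realized.
\end{definition}

In other words, the Kodaira--Spencer map from derivations to $H^1(V,V)\oplus H^1(Q,Q)$ is onto. The realized pairs form an additive group, because derivations and connections can be added and subtracted.

If $\phi\in H^0(V,Q)$, then $[\nabla_i,\phi]=\nabla_i\phi-\phi\nabla_i$ is $\mo$-linear and respects the filtrations. It is thus a section of $\mh(V,Q)$ over $U_i$. On $U_{01}$ we have
\begin{equation}\label{identity}
[\nabla_0,\phi]-[\nabla_1,\phi]=\eta\phi-\phi\xi.
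\end{equation}

\begin{lemma}\label{versal}
The generic pair is versal.
\end{lemma}
\begin{proof}
Let $(\xi,\eta)$ be given. As $H^1(\send V)=0$, we can write $\xi=\xi_0-\xi_1$ with $\xi_i$ regular on $U_i$, though not necessarily filtered. The bundle $V$ is defined over $\kappa$, so any $\partial$ acts on its sections. Put $\nabla_i=\partial+\xi_i$, and do the same on $Q$ with $\eta$. It remains to choose $\partial$ so that $\nabla_0$ preserves the flags.

Fix bases of the fibers over $\kappa$. The tautological flag in $V_p$ is obtained from the standard flag by a lower unitriangular matrix $g$. The entries below the diagonal of all these matrices, for $V$ and $Q$ and all $p$, are algebraically independent and generate $k$. So $\partial$ can be prescribed freely on them. The operator $\partial+\xi_0(p)$ preserves the flag if and only if
$$g^{-1}\partial(g)+g^{-1}\xi_0(p)g$$
is upper triangular. To achieve this, let $N$ be the strictly lower triangular part of $g^{-1}\xi_0(p)g$, and prescribe $\partial(g)=-gN$. The flags on $Q$ are treated in the same way.
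\end{proof}

\subsection{The common kernel}
Let $\phi_1,\dots,\phi_h$ be a basis of $H^0(V,Q)$. The \emph{common kernel} is the kernel of $(\phi_1,\dots,\phi_h):V\to Q^{\oplus h}$. It is a subbundle, because the image is torsion free. It is a proper subbundle unless $h=0$.

\begin{proposition}\label{step}
Let $(V,Q)$ be a versal pair with common kernel $S$. Then
\begin{enumerate}
\item[(i)] restriction $H^1(V,Q)\to H^1(S,Q)$ is an isomorphism;
\item[(ii)] the pair $(S,Q)$ is versal.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) By \eqref{restrict} there is an exact sequence
$$0\to\mn\to\mh(V,Q)\to\mh(S,Q)\to0.$$
We must show that $H^1(\mn)\to H^1(V,Q)$ is zero. Consider
$$\mh(Q,Q)^{\oplus h}\to\mn,\qquad(\eta_1,\dots,\eta_h)\mapsto\sum_l\eta_l\phi_l.$$
At the generic point $V/S$ embeds in $Q^{\oplus h}$, so every linear map $V/S\to Q$ has this form. By $(*)$, $H^1(\mn)$ is therefore spanned by classes of cocycles $\eta\phi$, where $\phi\in H^0(V,Q)$ and $\eta$ is an endomorphism of $Q$ over $U_{01}$. Realize $(0,\eta)$. Then \eqref{identity} exhibits $\eta\phi$ as a coboundary in $\mh(V,Q)$.

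(ii) Let $\xi$ be an endomorphism of $S$ over $U_{01}$. Since $S$ is a direct summand of $V$ there, $\xi$ extends to an endomorphism $\tilde\xi$ of $V$ with image in $S$. Realize $(\tilde\xi,0)$ for the pair $(V,Q)$.

For any $\phi\in H^0(V,Q)$ we have $\phi\tilde\xi=0$. By \eqref{identity}, the sections $[\nabla_i,\phi]$ glue to an element of $H^0(V,Q)$. This element also vanishes on $S$, by the definition of $S$. Hence for $v\in S(U_i)$,
$$\phi(\nabla_iv)=\nabla_i(\phi v)-[\nabla_i,\phi]v=0.$$
As $\phi$ was arbitrary, $\nabla_i$ preserves $S$. The restricted connections realize $(\xi,0)$ for $(S,Q)$.

Finally, let $\eta$ be given. Take the derivation and the connections on $Q$ from a realization of $(0,\eta)$ for $(V,Q)$. On $S$ choose any connections for this derivation. This realizes $(\xi',\eta)$ for $(S,Q)$, for some $\xi'$. Since the realized pairs form a group, $(S,Q)$ is versal.
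\end{proof}

\subsection{Conclusion}
Put $S_0=V$, and let $S_{u+1}\subseteq S_u$ be the common kernel of the pair $(S_u,Q)$. The rank drops as long as $H^0(S_u,Q)\neq0$, so the chain stops at a subbundle $S$ with $H^0(S,Q)=0$. By Lemma~\ref{versal} and Proposition~\ref{step}, every pair $(S_u,Q)$ is versal and has $h^1(S_u,Q)=e$. Thus $\chi(S,Q)=-e$.

The formation of the $S_u$ commutes with the extension $\bar k/k$, and we now work over $\bar k$. Suppose that $T\subseteq V$ is a subbundle with $\chi(T,Q)=-e$. By \eqref{restrict} and $(*)$ we have $h^1(T,Q)\leq e$, and so $H^0(T,Q)=0$. If $T\subseteq S_u$, then every filtered map $S_u\to Q$ vanishes on $T$, which gives $T\subseteq S_{u+1}$. By induction $T\subseteq S$. This proves Theorem~\ref{key}, and with it Theorem~\ref{main}. \qed

\section{Proof of the shift property}\label{shiftproof}
We prove Proposition~\ref{shift}. The states $\mi$ and $\Sh_p^n\mi$ differ by tensoring with $\mo(1)$, so one is non-null exactly when the other is. It therefore suffices to show that $\Sh_p\mi$ is non-null whenever $\mi$ is.

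Let $E\in\Fl(W)$ be general. By Theorem~\ref{main} and Lemma~\ref{smooth}, there is a $V\in\Omega^o(\mi,W,E)$ with $H^1(V,W/V)=0$. Let $z$ be a local parameter at $p$. Choose a frame $e_1,\dots,e_n$ of $W$ near $p$, adapted to $E^p_\bullet$, such that the $e_i$ with $i\in I^p$ span $V$.

Let $W'\supset W$ agree with $W$ away from $p$ and have the frame
$$(e_2,\dots,e_n,z^{-1}e_1)$$
near $p$. Give $W'_p$ the flag of this ordered frame, and keep the other flags. Call the resulting collection $E'$. The saturation $V'$ of $V$ in $W'$ is then in position $\Sh_p\mi$ with respect to $E'$.

The bundle $W'$ is ES. To see this, write $W=\bigoplus\mo(a_i)$ with $a_n$ smallest. Since $\shom(\mo(a_n),W)$ is globally generated, the splitting can be chosen so that the general line $E^p_1$ is the fiber of $\mo(a_n)$. Then $W'\cong\bigoplus_{i<n}\mo(a_i)\oplus\mo(a_n+1)$.

Next, the identification away from $p$ extends to an equality
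$$\mh(V,W/V)=\mh(V',W'/V').$$
Indeed, near $p$ a section of the left side is a matrix $(\phi_{ji})$, with $i\in I^p$ and $j\notin I^p$, whose entries are regular and vanish at $p$ for $j>i$. The change of frame moves the index $1$ from first place to last. It divides the entries $\phi_{j1}$ by $z$ and removes their vanishing condition. It multiplies the entries $\phi_{1i}$ by $z$ and imposes a vanishing condition on them. So the two sides are defined by the same conditions.

Thus $H^1(V',W'/V')=0$. By Lemma~\ref{smooth}, the projection from the universal family for $\Sh_p\mi$ is smooth at $(V',E')$. It is therefore dominant, and $\Sh_p\mi$ is non-null. \qed

\begin{thebibliography}{99}
\bibitem{AW} S. Agnihotri and C. Woodward, \emph{Eigenvalues of products of unitary matrices and quantum Schubert calculus}, Math. Res. Lett. 5 (1998), 817--836.
\bibitem{local} P. Belkale, \emph{Local systems on $\pone-S$ for $S$ a finite set}, Compositio Math. 129 (2001), 67--86.
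\bibitem{geometric} P. Belkale, \emph{Geometric proofs of Horn and saturation conjectures}, J. Algebraic Geom. 15 (2006), 133--173.
\bibitem{quantum} P. Belkale, \emph{Quantum generalization of the Horn conjecture}, J. Amer. Math. Soc. 21 (2008), 365--408. Our references are to the version arXiv:math/0303013.
\bibitem{BVW} N. Berline, M. Vergne and M. Walter, \emph{The Horn inequalities from a geometric point of view}, Enseign. Math. 63 (2017), 403--470.
\bibitem{CB} W. Crawley-Boevey, \emph{General sheaves over weighted projective lines}, arXiv:math/0512079.
\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES 28 (1966).
\bibitem{Kleiman} S. Kleiman, \emph{The transversality of a general translate}, Compositio Math. 28 (1974), 287--297.
\bibitem{Kly} A. Klyachko, \emph{Stable bundles, representation theory and Hermitian operators}, Selecta Math. 4 (1998), 419--445.
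\bibitem{KT} A. Knutson and T. Tao, \emph{The honeycomb model of $\GL_n(\mathbb C)$ tensor products I: Proof of the saturation conjecture}, J. Amer. Math. Soc. 12 (1999), 1055--1090.
\bibitem{LP} J. Le Potier, \emph{Lectures on vector bundles}, Cambridge University Press, 1997.
\bibitem{RT} B. Russo and M. Teixidor i Bigas, \emph{On a conjecture of Lange}, arXiv:alg-geom/9710019.
\bibitem{Schofield} A. Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. (3) 65 (1992), 46--64.
\bibitem{Sherman} C. Sherman, \emph{Geometric proof of a conjecture of King, Tollu, and Toumazet}, arXiv:1505.06551.
\end{thebibliography}
\end{document}
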